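\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ept}{\mathbb{E}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\gd}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}

\begin{document}

\title[Fluctuations force loops]{On the emergence of loops in optimal networks under fluctuating loads}
\author{Claude}
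\date{Autonomous unpublished manuscript}
\keywords{Optimal design, leaf venation, reticulation, random loads, branched transport, landscape function}
\subjclass{49Q10, 49Q22, 90C35, 92B99}

\begin{abstract}
We study networks on a cubic lattice that minimize the expected dissipation of a random load under the concave material cost $\sum c_e^\gamma$. With this model Corson, and Katifori, Sz\"oll\H{o}si and Magnasco, explained the loops of leaf veins numerically. We prove that the model has a tree phase and a loopy phase, with thresholds independent of the size of the lattice. In the plane and for every $\gamma\in(0,1)$, all minimizers are spanning trees when uncorrelated fluctuations are weak. When they are strong, or when the load is a single moving sink, all minimizers have a loop in every square of a fixed size. If the fluctuations are correlated over a length $\ell$ and $\gamma>1/3$, then an amplitude of order $\ell^{-(3\gamma-1)/(1+\gamma)}$ already forces loops, so the tree phase disappears as the mesh is refined. The main tools are a H\"older estimate for the random pressure and a Sobolev inequality on the optimal network. Neither requires any information on its topology.
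\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Why do the veins of a leaf form loops? If the load is steady and one thick vein is cheaper than two thin ones, then the most efficient network is a tree \cite{Banavar,BohnMagnasco,Durand}. Corson \cite{Corson} and Katifori, Sz\"oll\H{o}si and Magnasco \cite{KSM} found numerically that loops appear once the load fluctuates. Huang \cite{Huang} proved, under a coercivity condition, that a periodic planar network conducts in every direction exactly when it is reticulate, and linked this to fluctuations by a formal computation. The same paper points out that an analytic derivation of loops from fluctuations is missing. We give one here, for the original minimization problem and for all of its minimizers.

Let us describe the problem. Let $d\ge2$, let $\Lambda=\{1,\dots,n\}^d$ carry its nearest neighbor edges, and fix a source $o\in\Lambda$. Each vertex $x\ne o$ consumes a random amount $f(x)$ of water. We view $f(x)$ as an element of the Hilbert space $H$ of real square integrable random variables, with norm $\norm{\cdot}$. A \emph{flow} assigns $\theta_{xy}=-\theta_{yx}\in H$ to each oriented edge, and it is \emph{admissible} if $\sum_y\theta_{yx}=f(x)$ for $x\neq o$. The expected dissipation of conductances $c_e\ge0$ is
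\[
\Da(c):=\min\Big\{\sum_e\frac{\norm{\theta_e}^2}{c_e}\ ;\ \theta\textup{ is admissible}\Big\},\qquad \frac00:=0 .
\]
Given $\gamma\in(0,1)$, one minimizes $\Da(c)$ at a fixed value of $\sum_e c_e^\gamma$. By homogeneity the minimizers are constant multiples of those of
\begin{equation}\label{eq.functional}
\Da(c)+\frac1\gamma\sum_e c_e^\gamma ,
\end{equation}
and we always use this normalization. We call the graph $\Gamma=\{e\ ;\ c_e>0\}$ of a minimizer an \emph{optimal network}, and a cycle of $\Gamma$ a \emph{loop}.

To define the loads, tile $\Z^d$ by cubes of integer side $\ell\ge1$, called \emph{patches}, and let $P(x)$ be the patch of $x$. We take
\begin{equation}\label{eq.load}
f(x)=1+\sigma\,\xi_{P(x)},
\end{equation}
where the $\xi_P$ are uncorrelated, with mean $0$ and variance $1$. The case $\ell=1$ is the model of \cite{Corson}. In the \emph{moving sink} model of \cite{KSM}, the whole load sits at one uniformly chosen vertex. Optimal networks depend only on the matrix $\Ept f(x)f(y)$ up to a constant factor. The moving sink is therefore equivalent to $f(x)=\xi_x$, and we refer to it as the case $\ell=1$, $\sigma=\infty$.

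Our first main result shows that uncorrelated fluctuations produce two phases.

\begin{lettertheorem}[See Theorems \ref{t.tree} and \ref{t.strong}]\label{t.A}
Let $\ell=1$ and $\gamma\in(0,1)$. There are positive constants $\sigma_0,\sigma_1,L$, depending only on $d$ and $\gamma$, such that the following holds for all $n$ and $o$.
\begin{enumerate}[label=(\alph*)]
\item If $0\le\sigma\le\sigma_0$, then every optimal network is a spanning tree.
\item If $\gamma>\frac{d-2}{d+2}$ and $\sigma_1\le\sigma\le\infty$, then every optimal network has a loop inside every cube of side $L$ in $\Lambda$.
\end{enumerate}
\end{lettertheorem}

In the plane there is no restriction on $\gamma$ in (b). In particular, the planar moving sink model has no tree phase on large lattices, however concave the cost is. Part (b) gives at least $\lfloor n/L\rfloor^d$ disjoint loops. This is the proportionality between the number of loops and the area that was observed in \cite{Corson}.

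The stomata of a leaf open and close in patches, and Corson \cite{Corson} asked how such correlations affect the optimum. Our second main result shows that they make arbitrarily weak fluctuations sufficient. Set
\begin{equation}\label{eq.exponents}
\alpha:=\frac{2\gamma}{1+\gamma}\in(0,1),\qquad \beta:=1-d(1-\alpha).
\end{equation}
Then $\beta>0$ exactly when $\gamma>\frac{d-1}{d+1}$.

\begin{lettertheorem}[See Theorems \ref{t.tree} and \ref{t.patch}]\label{t.B}
Let $\frac{d-1}{d+1}<\gamma<1$ and $0\le\sigma\le1$. There is a constant $C_0$, depending only on $d$ and $\gamma$, such that the following holds for all $\ell$, $n$ and $o$.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma\le C_0^{-1}\ell^{-(1+\gamma)/2}$, then every optimal network is a spanning tree.
\item If $\sigma\ge C_0\,\ell^{-\beta}$, then every optimal network has a loop inside every cube of side at least $C_0\ell$ in $\Lambda$.
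\end{enumerate}
\end{lettertheorem}

Suppose that the leaf and its patches are fixed and the mesh is refined, so that $\ell$ is proportional to $n$. Then (b) eventually applies to every $\sigma\in(0,1]$, and any region that is a fixed number of patches wide contains a loop. For Poiseuille flow at fixed volume in the plane we have $\gamma=1/2$, and loops set in between amplitudes of order $\ell^{-3/4}$ and $\ell^{-1/3}$.

We do not prove that the two phases meet at a single critical amplitude, and the exponents in Theorem \ref{t.B} do not match. We also do not prove reticulation in the global, homotopic sense of \cite{Huang}. See Section \ref{ss.open}.

\subsection{An outline of the proofs}

Let $u:\Lambda\to H$ be the pressure drop from the source. If two neighboring vertices have very different pressures, then it pays to open a vein between them. For a steady load a tree can equalize the pressures of adjacent branches. For a random load it would have to do so in every direction of $H$, and we show that this is impossible.

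The difficulty is that the conductances of a minimizer are unbounded and its topology is unknown. The following estimates replace the tree structure on which the theory of steady loads relies.

\begin{theorem}[See Theorem \ref{t.regularity}]\label{t.intro}
Let $\beta>0$ and let $f$ be any load with $\Ept f(x)=1$ and $\norm{f(x)}\le2$ for all $x$. For every minimizer, all $x,y\in\Lambda$ and every real function $\varphi$ with $\varphi(o)=0$,
\[
\norm{u(x)-u(y)}\le C|x-y|^\beta,\qquad
\#\{\varphi\ge1\}^{1-\beta/d}\le C\sum_e c_e|\gd\varphi_e|^2,
\]
where $C$ depends only on $d$ and $\gamma$.
\end{theorem}

The two inequalities are proved together: each implies the other, and the constant improves after one round. When the noise is weak, the second inequality shows that the flux through every vein is almost deterministic, and then concavity makes every loop unstable. This gives parts (a).

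For parts (b) we suppose that a large cube has no loop. Inside it, the network consists of a core of through-going veins and of trees that hang from the core. Nearly parallel veins would rather merge, so the core is sparse and some hanging trees are large. A large hanging tree then produces a forbidden pressure jump.

\subsection{Literature: on leaves}

That steady loads give trees is shown in \cite{Banavar,BohnMagnasco,Durand}; see also \cite{BHMR}. Hu and Cai \cite{HuCai} obtained loops from an adaptation dynamics with fluctuating sinks. Corson \cite{Corson} proposed to locate the onset of loops by weighing the cost of a new link against the dissipation it saves, and Kaiser, Ronellenfitsch and Witthaut \cite{KRW} predicted the first loop heuristically. Lemma \ref{l.shortcut} is a quantitative form of this balance. There are analyses of single loops and of special graphs \cite{Lonardi,MartensKlemm,Waszkiewicz}. The recent paper \cite{Tovar} studies the closely related minimization of mean effective resistance, mostly numerically when the cost is concave. We know of no earlier proof of either phase that holds, with nonzero fluctuations, uniformly in the size of the lattice.

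\subsection{Literature: mathematics}

Eliminating $c$ turns \eqref{eq.functional} into a branched transport problem \cite{BCM,Xia} with multiplicities in $H$. It is thus a multi-material problem in the sense of \cite{MMST}. For a steady load, $u$ is the landscape function. Its $\beta$-H\"older continuity is due to Santambrogio \cite{Santambrogio}; see also \cite{BS}. We borrow from \cite{Santambrogio} the comparison of averages over neighboring sets, and the merging of parallel veins is a classical device of that theory \cite{BCM}. Section \ref{s.regularity} also uses two standard tools from elliptic equations, localization by a quadratic partition of unity and De Giorgi iteration. A different mechanism for loops, robustness to damage, is formulated in \cite{DMM}.

\subsection{Structure of the paper}

Section \ref{s.prelim} collects notation and elementary facts, and Section \ref{s.comparison} contains two comparison arguments. In Section \ref{s.regularity} we prove Theorem \ref{t.intro} and a version for all $\gamma$. Section \ref{s.tree} treats the tree phase. Sections \ref{s.strong} and \ref{s.patch} prove Theorem \ref{t.A}(b) and Theorem \ref{t.B}(b).

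\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
\begin{itemize}
\item $|x|$ is the $\ell^1$ norm on $\R^d$, and distances refer to it unless stated otherwise. The inner product of $H$ is $\avg{\cdot,\cdot}$.
\item A cube of side $s$ is a translate of $\{1,\dots,s\}^d$. Its boundary $\partial Q$ consists of the vertices on its faces.
\item For a real function $v$ on $\Lambda$, $\norm{v}_1$ and $\norm{v}_2$ are the $\ell^1$ and $\ell^2$ norms, and $\gd v_{xy}:=v(y)-v(x)$.
\item $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d$, $\gamma$ and the parameter $\kappa$ of Section \ref{s.regularity}.
\end{itemize}

\subsection{Optimal flows}

The function $c\mapsto t^2/c+c^\gamma/\gamma$ has its minimum $(1+1/\gamma)t^\alpha$ at $c=t^{2-\alpha}$. Hence, as in \cite{Corson}, minimizers of \eqref{eq.functional} correspond to admissible flows that minimize
\begin{equation}\label{eq.alphamass}
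\sum_e\norm{\theta_e}^\alpha,\qquad\textup{with}\qquad c_e=\norm{\theta_e}^{2-\alpha}.
\end{equation}
Such flows take values in the span of the loads, and they exist by coercivity. From now on we fix one. For all loads that we consider, $\sum_{x\in S}f(x)\neq0$ whenever $\emptyset\ne S\subset\Lambda\setminus\{o\}$. Therefore $\Gamma$ is connected and contains every vertex.

\subsection{Electrical networks}

Let $\Ea(\varphi,\psi):=\sum_ec_e\gd\varphi_e\gd\psi_e$ and $\Ea(\varphi):=\Ea(\varphi,\varphi)$. The Green function is defined by $G(x,o)=0$ and $\Ea(G(x,\cdot),\varphi)=\varphi(x)-\varphi(o)$ for all $\varphi$. It is symmetric, and $0\le G(y,x)\le G(x,x)$. Write $G\nu:=\sum_zG(\cdot,z)\nu(z)$. The current $c\gd G\nu$ has net inflow $\nu(x)$ at each $x\ne o$. By Thomson's principle and \eqref{eq.alphamass}, the pressure $u:=Gf$ satisfies
\begin{equation}\label{eq.kirchhoff}
\theta_e=c_e\gd u_e,\qquad \norm{\gd u_e}=\norm{\theta_e}^{\alpha-1}=c_e^{(\gamma-1)/2}\qquad(e\in\Gamma).
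\end{equation}
For a real function $\nu$ with sum zero, let
\[
R(\nu):=\Ea(G\nu)=\sup\Big\{\frac{(\sum_x\nu(x)\varphi(x))^2}{\Ea(\varphi)}\ ;\ \varphi(o)=0,\ \varphi\not\equiv0\Big\}.
\]
For $x,y\in\Lambda$ put $v_{xy}:=G(x,\cdot)-G(y,\cdot)$ and $R(x,y):=R(\delta_x-\delta_y)$. Then
\begin{equation}\label{eq.dipole}
u(x)-u(y)=\sum_{z\ne o}v_{xy}(z)f(z),\qquad |v_{xy}|\le R(x,y)=v_{xy}(x)-v_{xy}(y),
\end{equation}
by the maximum principle. Moreover $R(x,y)\le1/c_{xy}$ if $xy\in\Gamma$.

\subsection{Loop-free cubes}\label{ss.forest}

A set $S\subset\Lambda\setminus\{o\}$ is a \emph{pendant tree} if $\Gamma$ induces a tree on $S$ and exactly one edge of $\Gamma$ leaves $S$. The outer endpoint of that edge is the \emph{base} of $S$, and the flux that enters $S$ through it is $\sum_{x\in S}f(x)$. The \emph{depth} of $x\in S$ is the number of edges on its path to the base.

\begin{definition}
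A cube $Q\subset\Lambda$ is \emph{loop-free} if $o\notin Q$ and $\Gamma$ induces a forest on $Q$. Its \emph{core} is the union of $\partial Q$ and all simple paths of this forest that join two points of $\partial Q$. The components of the forest that remain after the core vertices are removed are called \emph{twigs}.
\end{definition}

Every component of the forest meets $\partial Q$, because $\Gamma$ is connected and $o\notin Q$. So each twig is a pendant tree, contained in $Q\setminus\partial Q$, with its base in the core. Core vertices outside $\partial Q$ have degree at least two in the core.

A \emph{strand} is a path in the core whose interior vertices lie outside $\partial Q$ and have degree two in the core. The \emph{territory} $W(I)$ of a strand $I$ consists of its interior vertices and the twigs based at them. Edge-disjoint strands have disjoint territories. If $I$ is oriented, then the fluxes through any two of its edges differ by $\pm\sum_{x\in U}f(x)$ for some $U\subset W(I)$.

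We shall also use the following fact. Suppose that $N$ vertices of a forest are marked, among them all leaves. Then at most $N$ vertices have degree three or more. Hence the edges split into at most $2N$ paths whose interior vertices are unmarked and have degree two.

\section{Shortcuts and merging}\label{s.comparison}

Both arguments of this section use the minimality in \eqref{eq.alphamass} and the inequality $\norm{a+a'}^\alpha\le\norm{a}^\alpha+\norm{a'}^\alpha$.

\begin{lemma}[Shortcuts]\label{l.shortcut}
Let $J$ be a real flow on the edges of $\Lambda$, and let $\nu(x)$ be its net inflow at $x$. Then
\[
\Big\lVert\sum_x\nu(x)u(x)\Big\rVert^{2-\alpha}\le\frac2\alpha\,R(\nu)^{1-\alpha}\sum_e|J_e|^\alpha .
\]
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $j=c\gd G\nu$ and $\bar u=\sum_x\nu(x)u(x)$. For each $a\in H$ the flow $\theta+a(J-j)$ is admissible. Since $s\mapsto s^{\alpha/2}$ is concave, on $\Gamma$ we have
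\[
\norm{\theta_e-aj_e}^\alpha\le\norm{\theta_e}^\alpha+\frac{\alpha}{2c_e}\big(\norm{a}^2j_e^2-2\avg{a,\theta_e}j_e\big).
\]
Also $\sum_\Gamma j_e^2/c_e=R(\nu)$ and $\sum_\Gamma\theta_ej_e/c_e=\bar u$. Minimality therefore gives
\[
\alpha\avg{a,\bar u}\le\frac\alpha2\norm{a}^2R(\nu)+\norm{a}^\alpha\sum_e|J_e|^\alpha .
\]
Now take $a=\bar u/R(\nu)$.
\end{proof}

Since $2^\alpha<2$, we can fix $\eta=\eta(\alpha)\in(0,1/2)$ with
\begin{equation}\label{eq.eta}
\eta^\alpha+(2-\eta)^\alpha-2(1-\eta)^\alpha+2\eta<0 .
\end{equation}
Call an oriented simple path in $\Gamma$ \emph{steady} if there is $a\in H\setminus\{0\}$ such that $\norm{\theta_e-a}\le\eta\norm{a}$ on all of its edges. If a strand $I$ is not steady, then taking for $a$ the flux through its first edge shows that
\begin{equation}\label{eq.unsteady}
\max_{e\in I}\norm{\theta_e}\lesssim\max_{U\subset W(I)}\Big\lVert\sum_{x\in U}f(x)\Big\rVert .
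\end{equation}

\begin{lemma}[Merging]\label{l.merging}
Let $1\le b\le s$. In a cube of side $s$, a family of edge-disjoint steady paths with $b$ edges each has $\lesssim(s/b)^d$ members.
\end{lemma}

\begin{proof}
Suppose that two members $I,I'$ have starting points within distance $\eta b$ and end points within distance $\eta b$. Let $a,a'$ be their vectors, with $\norm{a}\le\norm{a'}$. Subtract $a$ from the flux along $I$ and add it along $I'$. Restore admissibility by sending $\pm a$ along two lattice paths of length at most $\eta b$.

On each edge of $I$ the cost changes by at most $(\eta^\alpha-(1-\eta)^\alpha)\norm{a}^\alpha$. On $I'$ we have $\norm{\theta_e}\ge(1-\eta)\norm{a}$. By concavity the cost of each of its edges changes by at most $((2-\eta)^\alpha-(1-\eta)^\alpha)\norm{a}^\alpha$. The two connections add at most $2\eta b\norm{a}^\alpha$. By \eqref{eq.eta} the total change is negative, which is impossible.

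Now partition the cube into $\lesssim(s/b)^d$ boxes of side at most $\lfloor\eta b/d\rfloor+1$, using a grid of that spacing. A path that starts in a given box can end in only $\lesssim1$ boxes. By the above, each ordered pair of boxes is used at most once.
\end{proof}

\section{Regularity of the pressure and the Sobolev inequality}\label{s.regularity}

In this section $f$ is any load with
\begin{equation}\label{eq.bounded}
\Ept f(x)=1,\qquad\norm{f(x)}\le2\qquad(x\ne o).
\end{equation}
Fix $\kappa\in(0,1)$ with $\kappa\ge\alpha-1+1/d=\beta/d$, and set
\[
\omega:=\frac{\kappa}{\kappa+1-\alpha}\in(0,1),\qquad q:=\frac1{1-\kappa}.
\]
If $\beta>0$ we may take $\kappa=\beta/d$. Then $\omega=\beta$, and the next theorem contains Theorem \ref{t.intro}.

\begin{theorem}\label{t.regularity}
For all $x,y\in\Lambda$ and all $\varphi:\Lambda\to\R$ with $\varphi(o)=0$,
\begin{gather}
\norm{u(x)-u(y)}\lesssim|x-y|^\omega,\label{eq.holder}\\
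\#\{\varphi\ge1\}+\max\{\norm{\theta_e}\ ;\ e\textup{ has an endpoint in }\{\varphi\ge1\}\}\lesssim\Ea(\varphi)^q.\label{eq.sobolev}
\end{gather}
\end{theorem}

Let $K\ge1$ be the smallest number with $\norm{u(x)-u(y)}\le K|x-y|^\omega$ on $\Lambda$, and put $A:=K^{1/(1-\omega)}$. We first prove \eqref{eq.sobolev} with $A\Ea(\varphi)$ in place of $\Ea(\varphi)$, and then show that $K\lesssim1$.

\subsection{A Hardy inequality on thin veins}

Regard $\Gamma$ as a union of unit segments in $\R^d$, and extend $u$ linearly to them. A prime denotes the derivative along a segment. If $\Psi$ is Lipschitz on $\Gamma$ and $\Psi(o)=0$, then admissibility reads
\begin{equation}\label{eq.weak}
\int_\Gamma\theta\,\Psi'=\sum_{x\ne o}f(x)\Psi(x).
\end{equation}
The same holds for $H$-valued $\Psi$, with inner products. For a real Lipschitz function $\psi$ with $\psi(o)=0$, write $\Ea(\psi)=\int_\Gamma c|\psi'|^2$ and
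\[
V(\psi):=\sum_{x\in\Lambda}\psi(x)^2,\qquad X(\psi):=\int_\Gamma\norm{\theta}^\alpha\psi^2,\qquad Y(\psi):=\int_\Gamma\norm{\theta}\,|\psi\psi'| .
\]
Since $\norm{\theta}^2=c\norm{\theta}^\alpha$, we have $Y(\psi)^2\le X(\psi)\Ea(\psi)$.

\begin{lemma}\label{l.hardy}
Let $h\ge1/(2d)$. Suppose that $\psi(o)=0$ and that $\psi$ vanishes on every edge with $\norm{\theta_e}>h$. Then
\[
V(\psi)+\max_{e\in\Gamma}\max_{z\in e}\norm{\theta_e}\psi(z)^2\lesssim Ah^\kappa\,\Ea(\psi).
\]
\end{lemma}

\begin{proof}
We first bound the left side by $Y(\psi)$. Taking $\Psi=\psi^2$ in \eqref{eq.weak} and then the expectation gives $V\le2Y$.

Next fix $e\in\Gamma$, and put $a=\theta_e/\norm{\theta_e}$ and $u_a=\avg{u,a}$. Let $t$ be a value that $u_a$ takes on $e$ but at no vertex. Test the $a$-component of \eqref{eq.weak} with $\psi^2\chi(u_a)$, where $\chi$ is nondecreasing and tends to $1_{(t,\infty)}$. In the limit,
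\[
\sum_{z\in\Gamma,\ u_a(z)=t}c|u_a'|\,\psi(z)^2=\sum_{x\ne o,\ u_a(x)>t}\avg{f(x),a}\psi(x)^2-2\int_{\{u_a>t\}}\avg{\theta,a}\psi\psi'\le2V+2Y\le6Y .
\]
All terms on the left are nonnegative, and $c|u_a'|=\norm{\theta_e}$ on $e$. Varying $t$ and using continuity, we get $\norm{\theta_e}\psi^2\le6Y$ on all of $e$.

It remains to show that $X(\psi)\lesssim A^2h^{2\kappa}\Ea(\psi)$. Let $\phi$ be Lipschitz with $\phi(o)=0$, and suppose that $\norm{u-a}\le M$ on $\{\phi\ne0\}$ for some $a\in H$. Test \eqref{eq.weak} with $\phi^2(u-a)$. Since $\avg{\theta,u'}=\norm{\theta}^\alpha$, we obtain
\[
X(\phi)\le2MV(\phi)+2MY(\phi)\le6MY(\phi),\qquad\textup{hence}\qquad X(\phi)\le36M^2\Ea(\phi).
\]
For $\rho\ge1$, choose Lipschitz functions $\chi_i$ on $\R^d$, supported in sets of diameter $\lesssim\rho$, with $\sum_i\chi_i^2=1$ and $\sum_i|\gd\chi_i|^2\lesssim\rho^{-2}$. Apply the last inequality to $\phi=\chi_i\psi$ with $M\lesssim K\rho^\omega$, and sum over $i$. Because $c\le h^{2-2\alpha}\norm{\theta}^\alpha$ where $\psi\ne0$, this gives
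\[
X(\psi)\lesssim K^2\rho^{2\omega}\big(\Ea(\psi)+\rho^{-2}h^{2-2\alpha}X(\psi)\big).
\]
Take $\rho=C(Kh^{1-\alpha})^{1/(1-\omega)}$, with $C$ so large that $\rho\ge1$ and the last term can be absorbed. Since $(1-\alpha)\omega/(1-\omega)=\kappa$, we have $K\rho^\omega\lesssim Ah^\kappa$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t.regularity}}

\begin{proof}
\emph{Step 1: the Sobolev inequality with constant $A$.} We may assume that $\{\varphi\ge1\}$ is nonempty. Extend $\varphi$ linearly to the edges. For $0<t<1$, let $h(t)$ be the largest $\norm{\theta_e}$ among the edges with an endpoint in $\{\varphi>t\}$. Then $h(t)\ge1/(2d)$, because $\norm{f(x)}\ge1$ for $x\neq o$. Lemma \ref{l.hardy} for $\psi=(\varphi-s)_+$ gives
\[
(t-s)^2h(t)\lesssim Ah(s)^\kappa\Ea(\varphi)\qquad(0<s<t<1).
\]
Thus $h(2^{-i})\lesssim4^iA\Ea(\varphi)\,h(2^{-i-1})^\kappa$ for $i\ge1$. As $h$ is bounded and $\kappa<1$, iteration yields $h(1/2)\lesssim(A\Ea(\varphi))^q$. Lemma \ref{l.hardy} for $(\varphi-1/2)_+$ then gives
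\begin{equation}\label{eq.sobolevA}
\#\{\varphi\ge1\}+h(1/2)\lesssim Ah(1/2)^\kappa\Ea(\varphi)\lesssim(A\Ea(\varphi))^q .
\end{equation}

\emph{Step 2: averages over cubes.} Apply \eqref{eq.sobolevA} to multiples of $\varphi$. It shows that the $i$-th largest value of $|\varphi|$ is $\lesssim(A\Ea(\varphi))^{1/2}i^{(\kappa-1)/2}$. Hence, for every set $B\subset\Lambda$,
\begin{equation}\label{eq.setsum}
\Big(\sum_{x\in B}\varphi(x)\Big)^2\lesssim A(\#B)^{1+\kappa}\Ea(\varphi).
\end{equation}
Let $B,B'\subset\Lambda$ be cubes whose sides are powers of two with ratio $1/2$, $1$ or $2$. Put $k=\#B$, and suppose that their distance is $\lesssim k^{\kappa+1-\alpha}$. Let $\nu$ be the difference of the uniform probability measures on $B$ and $B'$. By \eqref{eq.setsum}, $R(\nu)\lesssim Ak^{\kappa-1}$.

To build a flow with net inflow $\nu$, join the lowest corner of each dyadic subcube of $B$ to the lowest corner of its parent. For a subcube with $k_i=2^{id}$ vertices we use a path of length $\lesssim2^i$ that carries $k_i/k$. The sum of the $\alpha$-th powers is at most a constant times
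\[
\sum_{k_i\le k}\frac{k}{k_i}\,2^i\Big(\frac{k_i}k\Big)^\alpha=k^{1-\alpha}\sum_{k_i\le k}k_i^{\alpha-1+1/d}\le k^{1-\alpha}\sum_{k_i\le k}k_i^\kappa\lesssim k^{\kappa+1-\alpha}.
\]
Do the same in $B'$, and join the two lowest corners by a path that carries unit flux. Its length is $\lesssim k^{\kappa+1-\alpha}$, since $\kappa+1-\alpha\ge1/d$. By Lemma \ref{l.shortcut}, the averages of $u$ over the two cubes satisfy
\begin{equation}\label{eq.averages}
\norm{u_B-u_{B'}}\lesssim\big(k^{\kappa+1-\alpha}(Ak^{\kappa-1})^{1-\alpha}\big)^{\frac1{2-\alpha}}=A^{\frac{1-\alpha}{2-\alpha}}k^\kappa .
\end{equation}

\emph{Step 3: the bound on $K$.} Given $x\ne y$, let $j\ge0$ be the largest integer such that $2^j\le n$ and $k:=2^{jd}$ satisfies $k^{\kappa+1-\alpha}\le|x-y|$. Then also $|x-y|\lesssim k^{\kappa+1-\alpha}$; if $2^{j+1}>n$ this follows from $|x-y|\le dn$. For $0\le i\le j$ choose cubes $B_i\ni x$ and $B_i'\ni y$ of side $2^i$ in $\Lambda$. Applying \eqref{eq.averages} along the chain $B_0,\dots,B_j,B_j',\dots,B_0'$ gives
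\[
\norm{u(x)-u(y)}\lesssim A^{\frac{1-\alpha}{2-\alpha}}k^\kappa\le K^{\frac{\kappa+1-\alpha}{2-\alpha}}|x-y|^\omega .
\]
Therefore $K\lesssim K^{(\kappa+1-\alpha)/(2-\alpha)}$. The exponent is less than one, so $K\lesssim1$. This is \eqref{eq.holder}, and \eqref{eq.sobolevA} becomes \eqref{eq.sobolev}.
\end{proof}

\begin{corollary}\label{c.green}
For $x,y\in\Lambda$, $t>0$ and $B\subset\Lambda$,
\[
\#\{|v_{xy}|\ge t\}\lesssim t^{-q},\qquad\sum_{z\in B}G(x,z)\lesssim(\#B)^\kappa .
\]
\end{corollary}

\begin{proof}
The truncation $T=\min\{(v_{xy})_+,t\}$ satisfies $\Ea(T)\le\Ea(v_{xy},T)=T(x)-T(y)\le t$. Apply \eqref{eq.sobolev} to $T/t$, and then exchange $x$ and $y$. This proves the first bound. For $y=o$ it shows that the $i$-th largest value of $G(x,\cdot)$ is $\lesssim i^{\kappa-1}$, which gives the second.
\end{proof}

\section{Weak fluctuations and trees}\label{s.tree}

\begin{theorem}\label{t.tree}
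Let $f$ be given by \eqref{eq.load} with $0\le\sigma\le1$. Let $0<\kappa\le\alpha/2$ and $\kappa\ge\beta/d$, and put
\[
\tau:=d-\tfrac d2(1+\gamma)(1-\kappa).
\]
If $\sigma\ell^\tau$ is smaller than a positive constant depending only on $d,\gamma,\kappa$, then $\Gamma$ is a spanning tree.
\end{theorem}

Note that $\beta/d\le\alpha-1/2<\alpha/2$. The choice $\kappa=\alpha/2$ with $\ell=1$ gives Theorem \ref{t.A}(a). If $\beta>0$, the choice $\kappa=\beta/d$ gives $\tau=(1+\gamma)/2$, and hence Theorem \ref{t.B}(a).

\begin{proof}
The load satisfies \eqref{eq.bounded}, and $1<q\le1+\gamma<2$ because $\kappa\le\alpha/2$. For a real function $v$ with $v(o)=0$, let $N(v)$ be the standard deviation of $\sum_zv(z)f(z)$. This is a seminorm, and
\[
N(v)\le\sigma\norm{v}_1,\qquad N(v)\le\sigma\ell^{d/2}\norm{v}_2 .
\]
Fix $e=xy\in\Gamma$, and write $v=v_{xy}$ and $R=R(x,y)$. By Corollary \ref{c.green}, for every $t>0$,
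\[
\norm{v1_{\{|v|>t\}}}_1\lesssim t^{1-q},\qquad\norm{v1_{\{|v|\le t\}}}_2^2\lesssim t^{2-q}.
\]
Put $t=\ell^{-d/q}$, so that $\ell^dt^{(1+\gamma)/2}=\ell^\tau$. If $R>t$, then splitting $v$ at the level $t$ gives
\[
N(v)\lesssim\sigma\big(t^{1-q}+\ell^{d/2}t^{1-q/2}\big)=2\sigma\ell^dt\le2\sigma\ell^\tau R^{(1-\gamma)/2}.
\]
If $R\le t$, then $|v|\le R$ gives
\[
N(v)\lesssim\sigma\ell^{d/2}R^{1-q/2}\le\sigma\ell^{d/2}t^{(1+\gamma-q)/2}R^{(1-\gamma)/2}=\sigma\ell^\tau R^{(1-\gamma)/2}.
\]
Now $R\le1/c_e$, so $R^{(1-\gamma)/2}\le\norm{\gd u_e}$ by \eqref{eq.kirchhoff}. By \eqref{eq.dipole}, $N(v)$ is the standard deviation of $\gd u_e$. Multiplying by $c_e$, we find
\[
\norm{\theta_e-\Ept\theta_e}\lesssim\sigma\ell^\tau\norm{\theta_e}\qquad\textup{for all }e\in\Gamma .
\]
If $\sigma\ell^\tau$ is small, it follows that $(2-\alpha)(\Ept\theta_e)^2>\norm{\theta_e}^2$ on all of $\Gamma$.

Suppose that $\Gamma$ has a loop. Orient it and add the deterministic constant $s\in\R$ to the flux along it. The flow stays admissible, and on each edge of the loop
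\[
\frac{d^2}{ds^2}\Big|_{s=0}\norm{\theta_e+s}^\alpha=\alpha\norm{\theta_e}^{\alpha-4}\big(\norm{\theta_e}^2-(2-\alpha)(\Ept\theta_e)^2\big)<0 .
\]
This contradicts minimality.
\end{proof}

\section{Strong fluctuations and loops}\label{s.strong}

A cube of side $2L$ contains a cube of side $L$ that avoids $o$. After dividing the load by $\sigma$, Theorem \ref{t.A}(b) therefore follows from the next statement with $\mu=1/\sigma$.

\begin{theorem}\label{t.strong}
Let $\gamma>\frac{d-2}{d+2}$. There is $L=L(d,\gamma)$ with the following property. If $f(x)=\mu+\xi_x$ and $0\le\mu\le L^{-d/2}$, then no cube of side $L$ is loop-free.
\end{theorem}

\begin{proof}
The assumption on $\gamma$ is equivalent to $(1-\alpha)/2<1/d$. Suppose that $Q$ is a loop-free cube of side $L$. The implied constants below do not depend on $L$. By the bound on $\mu$,
\begin{equation}\label{eq.sqrt}
\Big\lVert\sum_{x\in U}f(x)\Big\rVert^2=\mu^2(\#U)^2+\#U\le2\,\#U\qquad(U\subset Q).
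\end{equation}

\emph{Step 1: dipole potentials are small.} Let $x,y$ be lattice neighbors. By \eqref{eq.dipole}, $\norm{u(x)-u(y)}\ge\norm{v_{xy}}_2$ and $R(x,y)\le2\norm{v_{xy}}_2$. Lemma \ref{l.shortcut}, for the unit flow on the edge $xy$, gives $\norm{v_{xy}}_2^{2-\alpha}\lesssim\norm{v_{xy}}_2^{1-\alpha}$. By the triangle inequality,
\begin{equation}\label{eq.biharmonic}
\norm{v_{xy}}_2\lesssim|x-y|\qquad\textup{for all }x,y\in\Lambda .
\end{equation}

\emph{Step 2: twigs have bounded size.} Let $S$ be a twig with $k$ vertices and base $p$. Choose $x\in S$ with $|x-p|$ maximal. Then $|x-p|\gtrsim k^{1/d}$. Since $x\notin\partial Q$, it has a lattice neighbor $y$ that is farther from $p$, and so $y\notin S$.

Let $e_1,\dots,e_N$ be the path from $x$ to $p$. Let $S_i\subset S$ be the pendant tree cut off by $e_i$, and put $k_i=\#S_i$. The $k_i$ increase with $i$, and $1/c_{e_i}\ge(2k_i)^{\alpha/2-1}$ by \eqref{eq.alphamass} and \eqref{eq.sqrt}.

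Write $v=v_{xy}$. The function $G(\cdot,p)$ is constant on $S\cup\{p\}$, so $v(p)=G(p,p)-G(y,p)\ge0$. The current of $v$ has unit strength on $e_1,\dots,e_N$ and vanishes on the other edges of $S$. Hence
\[
v\ge\sum_{i\ge j}1/c_{e_i}\qquad\textup{on }S_j .
\]
Let $N_t$ be the number of indices with $t\le k_i<2t$. Taking for $j$ the first of them and using \eqref{eq.biharmonic}, we get $t(N_tt^{\alpha/2-1})^2\lesssim1$. Thus $N_t\lesssim t^{(1-\alpha)/2}$. Summing over dyadic $t\le k$ gives
\[
k^{1/d}\lesssim N\lesssim k^{(1-\alpha)/2},
\]
and therefore $k\lesssim1$.

\emph{Step 3: there is a long strand that is not steady.} Each core vertex is the base of at most $2d$ twigs. By Step 2, the core has $\gtrsim L^d$ vertices, and hence $\gtrsim L^d$ edges when $L$ is large. These edges split into at most $2\,\#\partial Q\lesssim L^{d-1}$ strands.

Let $b$ be a large integer, and let $L$ be a sufficiently large multiple of $b$. Cutting up the strands, we obtain $\gtrsim L^d/b$ edge-disjoint strands with exactly $b$ edges. By Lemma \ref{l.merging}, only $\lesssim(L/b)^d$ of them are steady. Since $d\ge2$ and $b$ is large, one of them, say $I$, is not steady.

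\emph{Step 4: the contradiction.} By Step 2, $\#W(I)\lesssim b$. So \eqref{eq.unsteady} and \eqref{eq.sqrt} give $1/c_e\gtrsim b^{\alpha/2-1}$ on $I$. Let $x$ be a middle vertex of $I$, and choose $y\in Q\setminus W(I)$ with $|x-y|\lesssim b^{1/d}$.

The current of $v_{xy}$ is constant on each of the two halves of $I$, and on one of them its strength is at least $1/2$. Along that half $v_{xy}$ is monotone, with $\gtrsim b$ steps of size $\gtrsim b^{\alpha/2-1}$. Consequently
\[
\norm{v_{xy}}_2^2\gtrsim b^3\,b^{\alpha-2}=b^{1+\alpha}.
\]
On the other hand \eqref{eq.biharmonic} gives $\norm{v_{xy}}_2^2\lesssim b^{2/d}\le b$. This is impossible if $b$ was chosen large in terms of $d$ and $\gamma$.
\end{proof}

\section{Correlated fluctuations and loops}\label{s.patch}

In this section $\beta>0$, the load is \eqref{eq.load} with $0<\sigma\le1$, and we use Section \ref{s.regularity} with $\kappa=\beta/d$. Note that
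\begin{equation}\label{eq.identity}
d(2-\alpha)-1=d-\beta=d/q .
\end{equation}
As before, it is enough to consider cubes that avoid $o$. So Theorem \ref{t.B}(b) follows from the next statement.

\begin{theorem}\label{t.patch}
There are $N\in\mathbb N$ and $\ep_0>0$, depending only on $d$ and $\gamma$, such that no cube of side $N\ell$ is loop-free if $\ep:=(\sigma\ell^\beta)^{-1}\le\ep_0$.
\end{theorem}

For a patch $P\subset\Lambda\setminus\{o\}$, let $w_P:=G1_P$ be the response to a unit load on each vertex of $P$. Then $\avg{u,\xi_P}=\sigma w_P$. Corollary \ref{c.green} and \eqref{eq.holder} give
\begin{equation}\label{eq.wbounds}
0\le w_P\lesssim\ell^\beta,\qquad|w_P(x)-w_P(y)|\lesssim\sigma^{-1}=\ep\ell^\beta\quad\textup{if }|x-y|=1 .
\end{equation}
Away from $P$, the function $w_P$ is constant on twigs, so it can vary only along the core. We show first that the core is sparse. We then deduce from \eqref{eq.wbounds} that $w_P$ is almost constant away from $P$, and finally we find a patch for which this fails.

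\subsection{The core is sparse}

\begin{lemma}\label{l.thick}
\begin{enumerate}[label=(\alph*)]
\item A pendant tree that has a vertex of depth $D$ has $\gtrsim D^d$ vertices.
\item Let $I$ be a strand with $b\ge2$ edges in a loop-free cube. If $I$ is not steady, then $\#W(I)\gtrsim b^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be the tree, $p$ its base and $x$ the vertex. An edge between $p$ and $x$ that cuts off $k\le\#S$ vertices has mean flux $k$ and conductance at most $(2k)^{2-\alpha}$. So $\Ept u$ increases across it by $\gtrsim(\#S)^{\alpha-1}$. By \eqref{eq.holder},
\[
D(\#S)^{\alpha-1}\lesssim|x-p|^\beta\le D^\beta .
\]
The claim follows because $1-\beta=d(1-\alpha)$.

(b) For any strand $I$ with $b\ge2$ edges, put $T(I):=\#W(I)+\max_{e\in I}\norm{\theta_e}$ and $r(I):=T(I)/b^d$. By \eqref{eq.unsteady} it suffices to prove $r(I)\gtrsim1$ for all such strands. If $b\le8$, then $r(I)\ge8^{-d}$.

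If $b\ge9$, let $I'$ be a middle part of $I$ with $\lceil b/3\rceil$ edges. Let $\varphi$ equal $1$ on $I'$ and decrease linearly to $0$ at the two ends of $I$. On each twig in $W(I)$ give $\varphi$ its value at the base, and set $\varphi=0$ elsewhere. Then $\Ea(\varphi)\lesssim T(I)^{2-\alpha}/b$. From \eqref{eq.sobolev} and \eqref{eq.identity} we get
\[
T(I')\lesssim\big(T(I)^{2-\alpha}/b\big)^q,\qquad\textup{that is,}\qquad r(I')\lesssim r(I)^{(2-\alpha)q}.
\]
The exponent exceeds one. Hence $r(I')\le r(I)$ whenever $r(I)$ is below a constant $r_0\in(0,8^{-d})$. In that case we could repeat the step until at most $8$ edges remain, and reach a contradiction. So $r(I)\ge r_0$.
\end{proof}

For a cube $Q$, let $Q_r$ be the set of its vertices within $\ell^\infty$ distance $r$ of its center.

\begin{lemma}\label{l.sparse}
Let $Q$ be a loop-free cube of side $s\ge100$. Then the core vertices in $Q_{s/4}$ are covered by $\lesssim1$ strands of total length $\lesssim s$.
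\end{lemma}

\begin{proof}
For $s/4\le r\le2s/5$, let $\lambda(r)$ be the number of core edges with an endpoint in $Q_r$. Let $r<r'$ lie in this range, with $r'-r\ge8$. By averaging over $r,r+1,\dots$, there is $r''\in[r,r']$ such that at most $\lambda(r')/(r'-r)$ core edges leave $Q_{r''}$.

The core edges with an endpoint in $Q_{r''}$ form a forest whose leaves are exactly the outer endpoints of the leaving edges. By Section \ref{ss.forest},
\begin{equation}\label{eq.split}
\textup{these edges split into at most }\frac{2\lambda(r')}{r'-r}\textup{ strands.}
\end{equation}
Cut the strands into pieces with $b=\lfloor(r'-r)/4\rfloor$ edges, leaving fewer than $b$ edges of each. There are $\lesssim(s/b)^d$ steady pieces by Lemma \ref{l.merging}. There are $\lesssim(s/b)^d$ other pieces by Lemma \ref{l.thick}(b), since territories are disjoint. Hence
\[
\lambda(r)\le\tfrac12\lambda(r')+Cs^d(r'-r)^{1-d}.
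\]
For $0<r'-r<8$ this also holds, because $\lambda(r)\le ds^d$.

We now use a standard lemma \cite[Chapter V, Lemma 3.1]{Giaquinta}. If $\lambda\ge0$ is bounded and $\lambda(r)\le\frac12\lambda(r')+M(r'-r)^{-m}$ whenever $r_0\le r<r'\le r_1$, then $\lambda(r_0)\le C(m)M(r_1-r_0)^{-m}$. It gives $\lambda(s/3)\lesssim s$. The lemma follows from \eqref{eq.split} with $r=s/4$ and $r'=s/3$.
\end{proof}

\subsection{The response to a distant patch is almost constant}

Write $\avg{w}_{P'}$ for the average of a function $w$ over a patch $P'$.

\begin{lemma}\label{l.constant}
Let $\ep\le1$, let $P\subset\Lambda\setminus\{o\}$ be a patch, and let $Q$ be a loop-free cube of side $100\ell$ disjoint from $P$. If two patches $P',P''\subset Q_{10\ell}$ share a face, then
\[
|\avg{w_P}_{P'}-\avg{w_P}_{P''}|\lesssim\ep^{1/(d+1)}\ell^\beta .
\]
\end{lemma}

\begin{proof}
Write $w=w_P$ and $\rho=\ep^{1/(d+1)}\ell$. Then $1\le\rho\le\ell$, because $\ep\ge\ell^{-\beta}$. Since $Q$ misses $P$, the current of $w$ vanishes on twigs and is constant along strands. So on each twig $w$ equals its value at the base, and on each strand $w$ is monotone.

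Cut the strands of Lemma \ref{l.sparse} into $\lesssim\ell/\rho$ paths $I_i$, each with at most $\rho$ edges. Let $V_i\subset\R$ be the smallest interval that contains $w(I_i)$, and let $|V_i|$ be its length. By monotonicity and \eqref{eq.wbounds},
\[
\sum_i|V_i|\lesssim\ell^\beta .
\]
By Lemma \ref{l.thick}(a), only $\lesssim(\ell/\rho)^d$ twigs have a vertex of depth greater than $\rho$. Let $F$ be the set of values of $w$ on these twigs.

Write $P''=P'+\ell\mathbf e$, where $\pm\mathbf e$ is a coordinate vector. For $x\in P'$, let $Z_x$ be the lattice segment from $x$ to $x+\ell\mathbf e$. Say that $Z_x$ \emph{sees} $I_i$ if their distance is at most $\rho$. Each vertex of $Z_x$ either lies in one of the deep twigs, or has the same value of $w$ as a core vertex within distance $\rho$. Hence
\[
w(Z_x)\subset F\cup\bigcup_{Z_x\textup{ sees }I_i}V_i .
\]
The right side is a union of $\lesssim(\ell/\rho)^d$ points and intervals. By \eqref{eq.wbounds}, consecutive values of $w$ on $Z_x$ differ by $\lesssim\ep\ell^\beta$. So the interval between $w(x)$ and $w(x+\ell\mathbf e)$ lies in a $C\ep\ell^\beta$-neighborhood of this union. Comparing lengths,
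\[
|w(x+\ell\mathbf e)-w(x)|\lesssim(\ell/\rho)^d\ep\ell^\beta+\sum_{Z_x\textup{ sees }I_i}|V_i| .
\]
For each $i$, the fraction of $x\in P'$ such that $Z_x$ sees $I_i$ is $\lesssim(\rho/\ell)^{d-1}\le\rho/\ell$. Averaging over $x$ gives the bound $C((\ell/\rho)^d\ep+\rho/\ell)\ell^\beta=2C\ep^{1/(d+1)}\ell^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{t.patch}}

\begin{proof}
We choose a large integer $N_1$, then a much larger integer $N$, and then $\ep_0$. The implied constants depend on none of them. Suppose that $Q$ is a loop-free cube of side $N\ell$. Let $Q'\subset Q$ be a cube of side $s=N_1\ell$ whose center is within $\ell^\infty$ distance one of the center of $Q$.

\emph{Step 1: a large pendant tree.} Apply Lemma \ref{l.sparse} to $Q'$. If $1/s\le\delta<1/8$, then $\lesssim\delta^{d-1}s^d$ vertices of $Q'_{s/8}$ lie within distance $\delta s$ of the core of $Q'$. Taking for $\delta$ a small constant, we find a vertex $x$ in a twig of $Q'$ with depth at least $2D$, where $D\gtrsim s$ is an integer.

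Let $S$ be the pendant tree cut off by the $D$-th edge on the path from $x$ to the core. By Lemma \ref{l.thick}(a), $\#S\gtrsim s^d$. At least $D$ edges of the path lie between $S$ and the core, and each has conductance at most $(2s^d)^{2-\alpha}$. For a patch $P\subset Q$, the current of $w_P$ through each of them is at least $\#(S\cap P)$. Moreover $w_P$ is nonnegative, and it does not decrease as one moves away from the base of the twig. By \eqref{eq.identity},
\begin{equation}\label{eq.lower}
w_P\gtrsim\#(S\cap P)\,s^{\beta-d}\qquad\textup{on }S .
\end{equation}

\emph{Step 2: the choice of patches.} The set $S$ fills a fixed fraction of $Q'$. Hence there are $\gtrsim N_1^d$ patches that each contain $\gtrsim\ell^d$ vertices of $S$. Fix $N_1$ so large that two of them, $P$ and $P_1$, are at $\ell^\infty$ distance at least $200\ell$. By \eqref{eq.lower},
\[
\avg{w_P}_{P_1}\gtrsim N_1^{\beta-d}\ell^\beta .
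\]
Let $\mathcal F$ be the family of patches contained in $Q_{N\ell/4}$ whose $\ell^\infty$ distance from $P$ is at least $200\ell$. For large $N$ it contains $P_1$ and has $\gtrsim N^d$ members. Corollary \ref{c.green} gives $\sum_{z\in Q}w_P(z)\lesssim\ell^d(N\ell)^\beta$. So some $P_2\in\mathcal F$ satisfies
\[
\avg{w_P}_{P_2}\lesssim N^{\beta-d}\ell^\beta .
\]
As $\beta<d$, we can fix $N$ so large that $\avg{w_P}_{P_1}-\avg{w_P}_{P_2}\gtrsim N_1^{\beta-d}\ell^\beta$.

\emph{Step 3: the contradiction.} The family $\mathcal F$ is a box of patches with an interior box removed. Since $d\ge2$, we can join $P_1$ to $P_2$ by a chain of at most $N^d$ patches of $\mathcal F$ in which consecutive ones share a face. Each consecutive pair lies at the center of a cube of side $100\ell$ that is contained in $Q$ and misses $P$. Lemma \ref{l.constant} now gives
\[
N_1^{\beta-d}\lesssim N^d\ep^{1/(d+1)} .
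\]
This fails when $\ep\le\ep_0$ and $\ep_0$ is small enough.
\end{proof}

\subsection{Open questions}\label{ss.open}

By \eqref{eq.holder}, the natural size of the random part of the pressure at the scale of a patch is $\sigma\ell^\beta$. This suggests that the exponent in Theorem \ref{t.B}(b) is the sharp one.

\begin{problem}
Let $\beta>0$. Is every optimal network a tree when $\sigma\ell^\beta$ is sufficiently small?
\end{problem}

Theorem \ref{t.A}(b) places a loop in every large cube, but it does not say how these loops fit together. A positive answer to the next question would connect our result with the global notion of reticulation in \cite{Huang}.

\begin{problem}
In the planar moving sink model, are any two lattice neighbors joined in $\Gamma$ by a path whose length is bounded in terms of $\gamma$ alone?
\end{problem}

\end{document}
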